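\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\def\R{\mathbb{R}}
\def\x{{\bf x}}
\def\y{{\bf y}}
\def\z{{\bf z}}
\def\bv{{\bf v}}
\def\bw{{\bf w}}
\def\e{\varepsilon}
\def\de{\delta}
\def\Om{\Omega}
\def\nbd{{\rm nbd}_\e(A^r)}

\begin{document}

\begin{center}
{\bf A short proof of the asymptotic form of the transition density\\
of Brownian motion killed on a bounded set}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip6mm
\noindent
{\it AMS Subject classification (2020)}: Primary 60J65; Secondary 35K08
\vskip2mm
\noindent
{\it key words}: Dirichlet heat kernel; exterior domain; Brownian bridge
\vskip6mm

\begin{abstract}
Uchiyama determined the large time behavior of the transition density
$p^A_t(\x,\y)$ of planar Brownian motion killed on a bounded non-polar Borel
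set $A$, uniformly for $|\x|\vee|\y|=O(t)$. We give a short proof of his
theorem that needs no asymptotics of hitting time or hitting place
distributions. The closed form of the Green function of the Brownian bridge
bounds the probability that the bridge meets a disc. One of the three cases of
the theorem is immediate from this bound. The other two are instances of a
single product formula, obtained by stopping the bridge at both ends. The same
argument works in the higher dimensions.
\end{abstract}
\vskip6mm

\section{Introduction and main results}

Consider a standard Brownian motion in $\R^d$, $d\geq2$, killed on a bounded
non-polar Borel set $A$. Write $p^A_t(\x,\y)$ for its transition density and
$p_t(\x)=(2\pi t)^{-d/2}e^{-|\x|^2/2t}$ for the free one. For $d=2$ and compact
$A$, Collet, Mart\'inez and San Mart\'in \cite{CMM} proved that
\[
p^A_t(\x,\y)\sim\frac{2e_A(\x)e_A(\y)}{\pi t(\lg t)^2}\qquad(t\to\infty)
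\]
for fixed $\x,\y$ in the exterior of $A$. Here $e_A$ is the Green function with
pole at infinity and $\lg$ is the natural logarithm. Two-sided bounds, for
manifolds as well, are due to Grigor'yan and Saloff-Coste \cite{GS}. Uchiyama
\cite{U} found the asymptotic form when $\x$ and $\y$ move with $t$, as far out
as distances of order $t$. The purpose of this paper is to prove his theorem by
elementary means.

We adopt the notation of \cite{U}. An italic letter stands for the length of the
corresponding vector, so that $x=|\x|$ and $xy=|\x||\y|$. Under $P_\x$ the
Brownian motion $(B_t)$ starts at $\x$, and $\sigma_A=\inf\{t>0:B_t\in A\}$.
The open ball of radius $a$ about the origin is $U(a)$. The set of regular points
of $A$ is $A^r$, and $\nbd$ is its open $\e$-neighborhood. The exterior $\Om_A$
consists of the points from which $B$ has a positive chance of leaving a large
ball before hitting $A$. As in \cite{U}, cavities are regarded as filled in:
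$\Om_A=\R^d\setminus A^r$. For $d=2$,
\begin{equation}\label{eA}
e_A(\x)=\pi\lim_{y\to\infty}g(\x,\y),\qquad\mbox{where}\quad
g(\x,\y)=\int_0^\infty p^A_t(\x,\y)\,dt .
\end{equation}
It is classical that this limit exists, is harmonic off the closure of $A^r$, and
equals $\lg x+O(1)$ as $x\to\infty$ (see \cite[Chapter 3]{PS}). We study the ratio
\[
Q_t(\x,\y)=\frac{p^A_t(\x,\y)}{p_t(\y-\x)} .
\]
It is symmetric in $\x$ and $\y$, so we may take $x\leq y$.

\begin{thm}[{\cite[Theorem 1]{U}}]\label{thm1}
Let $d=2$, $M\geq1$ and $\e>0$. As $t\to\infty$, uniformly for $\x,\y\notin\nbd$
with $x\leq y<Mt$,
\begin{equation}\label{main}
Q_t(\x,\y)\sim\left\{\begin{array}{ll}
\displaystyle\frac{4e_A(\x)e_A(\y)}{(\lg t)^2}\quad&\mbox{if }\ y\leq M\sqrt t,\\[4mm]
\displaystyle\frac{e_A(\x)}{\lg(t/y)}&\mbox{if }\ y>\sqrt t,\ xy\leq Mt\ \mbox{ and }\ y/t\to0,\\[4mm]
1&\mbox{if }\ xy\geq t/M\ \mbox{ and }\ x\to\infty.
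\end{array}\right.
\end{equation}
\end{thm}

The first two cases merge if they are expressed in terms of the length
\[
\ell=\frac{t}{y\vee\sqrt t}=\sqrt t\wedge\frac ty .
\]
Note that $\ell\to\infty$ if and only if $t\to\infty$ and $y/t\to0$. Put
\[
\varphi(\z)=1\wedge\frac{e_A(\z)}{\lg\ell},\qquad \de=\frac{\lg\lg\ell}{\lg\ell}.
\]

\begin{thm}\label{thm2}
Let $d=2$. As $\ell\to\infty$, uniformly for $\x,\y\in\Om_A$ with $x\leq y$,
\[
Q_t(\x,\y)=\varphi(\x)\varphi(\y)\,[1+O(\de)]+O\big((\lg\ell)^{-3}\big).
\]
\end{thm}

\noindent
{\sc Remark 1.} It follows that the relative error in the first two cases of
(\ref{main}) is $O(\de)$. For the first case this rate is in
\cite[Theorem 3]{U}; for the second, \cite{U} gives $o(1)$. Ca\~nizo, G\'arriz
and Quir\'os \cite{CGQ} use entropy methods to obtain the better rate
$O(1/\lg t)$ in part of the first case, for $C^2$ obstacles that satisfy a
logarithmic Sobolev hypothesis. Their results do not cover the other two cases.
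The further results of \cite{U}, on $y/t\to\infty$ and on $y$ of order $t$ with
$x$ bounded, lie outside Theorem~\ref{thm1} and are not treated here.
\vskip2mm

The proof in \cite{U} integrates the free kernel against the space-time hitting
distribution, separately in each case. It draws on the uniform asymptotics of
the hitting time density of a disc \cite{Ubes}, of the conditional law of the
hitting place \cite{Udisc}, and of $P_\x[\sigma_A>t]$ \cite{Uset}.

We use none of these. They are replaced by one explicit inequality
(Lemma~\ref{lem1}), which gives the third case of (\ref{main}) at once. For the
other two cases we run independent Brownian motions from $\x$ and $\y$ until
they are outside the disc of radius $\ell/(\lg\ell)^2$. This disc is small
enough that the free kernel hardly changes in the meantime. It is also large
enough that, by the inequality, the remaining bridge is unlikely to meet $A$.
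Hence $Q_t$ is nearly the product of two escape probabilities.

Several ingredients are borrowed. Stopping on a large circle and expressing the
escape probability through $e_A$ is Uchiyama's idea for the first case
\cite[Section 2.1]{U}, and a radius depending on $y$ occurs in his treatment of
$d\geq3$. The reading of the first case as a product of two survival
probabilities is in \cite{CMM} and \cite{U}. Bounding a hitting probability by a
quotient of Green functions is a standard device. The integral (\ref{F}) below
is classical, being Macdonald's product formula \cite[\S13.71]{W} in another
form, and related integrals are estimated in \cite[Section 2.3]{U}. The
simplification comes from applying this device to the bridge itself, and from
treating both ends together on the scale $\ell$.

Theorems \ref{thm1} and \ref{thm2} are proved in Sections 2.1 and 2.2, and
Section 2.3 gives the result for $d\geq3$. The escape probability is computed
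in Section 3, which is independent of Sections 2.1--2.3.

\section{Asymptotic forms in the regime $x\vee y=O(t)$}

Fix $a$ such that $U(a)$ contains the closure of $A$. We recall the standard
description of $p^A_t$ (see \cite[Section II.4]{B}, \cite[Chapter 2]{PS}). It is
given by Hunt's formula
\begin{equation}\label{hunt}
p^A_t(\x,\y)=p_t(\y-\x)-E_\x\big[p_{t-\sigma_A}(\y-B_{\sigma_A});\,\sigma_A<t\big].
\end{equation}
If $P^t_{\x,\y}$ is the law of the Brownian bridge from $\x$ to $\y$ of duration
$t$, then for $s<t$
\begin{equation}\label{bridge}
p_t(\y-\x)\,P^t_{\x,\y}[\sigma_A\leq s]
=E_\x\big[p_{t-\sigma_A}(\y-B_{\sigma_A});\,\sigma_A\leq s\big].
\end{equation}
Thus $Q_t(\x,\y)$ is the probability that the bridge avoids $A$ during $(0,t)$.
Time reversal turns $P^t_{\x,\y}$ into $P^t_{\y,\x}$. Finally, for a stopping
time $S$ bounded by a constant less than $t$,
\begin{equation}\label{markov}
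p^A_t(\x,\y)=E_\x\big[p^A_{t-S}(B_S,\y);\,S<\sigma_A\big].
\end{equation}
To see this, stop the martingale $p_{t-s}(\y-B_s)$ at $S\wedge\sigma_A$, insert
the resulting expression for $p_t(\y-\x)$ in (\ref{hunt}), and use the strong
Markov property at $S$.

\subsection{Case $xy\geq t/M$, $d\geq2$}

The following proposition contains the third case of (\ref{main}).

\begin{prop}\label{prop1}
Let $M\geq1$. Then $Q_t(\x,\y)\to1$ as $x\to\infty$, uniformly under the
conditions $x\leq y\leq Mt$ and $xy\geq t/M$.
\end{prop}

The proof uses the function
\[
k(u)=e^uK_0(u)=\int_0^\infty e^{-u(\cosh\theta-1)}\,d\theta\qquad(u>0),
\]
where $K_0$ is the modified Bessel function of the second kind. We need only
that $k$ is decreasing, that $k(u)\to0$ as $u\to\infty$, and that
$k(u)\sim\lg(1/u)$ as $u\downarrow0$.

\begin{lem}\label{lem1}
For all $t>0$ and $a<x\leq y$,
\[
0\leq1-Q_t(\x,\y)\leq2e^{4ay/t}\,\frac{k(xy/t)}{k(2ay/t)}.
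\]
\end{lem}

\begin{proof}
We bound the probability that the bridge meets $\overline{U(a)}$. By projecting
onto a two-dimensional subspace containing $\x$ and $\y$, we may assume $d=2$. Put
\[
F_t(\x,\y)=\int_0^tp_s(\x)\,p_{t-s}(\y)\,ds,
\]
so that $F_t(\x,\y)/p_t(\y-\x)$ is the Green function of the bridge at the
origin. Substitute $s/(t-s)=(x/y)e^\theta$. Then
\[
\frac{ds}{s(t-s)}=\frac{d\theta}t,\qquad
\frac{x^2}{2s}+\frac{y^2}{2(t-s)}=\frac{x^2+y^2}{2t}+\frac{xy}t\cosh\theta,
\]
and therefore, for any nonzero $\x$ and $\y$,
\begin{equation}\label{F}
\pi F_t(\x,\y)=p_t(\y-\x)\,e^{-(xy+\x\cdot\y)/t}\,k(xy/t).
\end{equation}
Note that $0\leq xy+\x\cdot\y\leq2xy$.

Let $\sigma$ be the hitting time of $\overline{U(a)}$. Formula (\ref{hunt}) for
this disc gives $p_s(\x)\geq E_\x[p_{s-\sigma}(B_\sigma);\,\sigma<s]$.
Multiplying by $p_{t-s}(\y)$ and integrating over $s$, we get
\[
F_t(\x,\y)\geq E_\x\big[F_{t-\sigma}(B_\sigma,\y);\,\sigma\leq t/2\big].
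\]
Apply (\ref{F}) on both sides. Since $|B_\sigma|=a$ and $t-\sigma\geq t/2$ on
the right,
\[
p_t(\y-\x)\,k(xy/t)\geq e^{-4ay/t}\,k(2ay/t)\,
E_\x\big[p_{t-\sigma}(\y-B_\sigma);\,\sigma\leq t/2\big].
\]
By (\ref{bridge}) this says
\[
P^t_{\x,\y}[\sigma\leq t/2]\leq e^{4ay/t}\,\frac{k(xy/t)}{k(2ay/t)}.
\]
So far we have not used $x\leq y$. By time reversal, the probability of meeting
the disc during $[t/2,t]$ obeys the same bound with $x$ and $y$ interchanged.
That bound is no larger, since $x\leq y$. Adding the two proves the lemma.
\end{proof}

\noindent
{\sc Proof of Proposition \ref{prop1}.} If $xy/t\geq\sqrt x$, the quotient in
Lemma~\ref{lem1} is at most $k(\sqrt x)/k(2aM)$. Otherwise $y/t<1/\sqrt x$, and
it is at most $k(1/M)/k(2a/\sqrt x)$. Both tend to zero as $x\to\infty$, while
$e^{4ay/t}\leq e^{4aM}$. \qed

\subsection{Case $x\vee y=o(t)$}

Let $x\leq y$ and let $\ell$ be large. Put
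\[
R=\frac{\ell}{(\lg\ell)^2},\qquad\tau=\inf\{s\geq0:|B_s|\geq R\},\qquad
h(\z)=P_\z[\tau<\sigma_A].
\]
If $z\geq R$, then $\tau=0$ and $h(\z)=1$. Because of this, the next lemma needs
no distinction between near and distant end points.

\begin{lem}\label{lem2}
Let $d\geq2$. As $\ell\to\infty$, uniformly for $\x,\y\in\Om_A$ with $x\leq y$,
\[
Q_t(\x,\y)=h(\x)h(\y)\,[1+O(\de)]+O\big((\lg\ell)^{-3}\big).
\]
\end{lem}

\begin{proof}
Let $B$ and $B'$ be independent Brownian motions started at $\x$ and $\y$, and
mark by a prime whatever refers to $B'$. Put
\[
T=\frac{\ell^2}{\lg\ell},\qquad S=\tau\wedge T,\qquad S'=\tau'\wedge T,\qquad s=S+S'.
\]
As $\ell^2\leq t$, we have $s\leq2T\leq t/2$. Using (\ref{markov}), symmetry, and
(\ref{markov}) again, we obtain
\begin{equation}\label{two}
Q_t(\x,\y)=E\big[Z\,Q_{t-s}(B_S,B'_{S'});\,S<\sigma_A,\ S'<\sigma'_A\big],
\qquad Z=\frac{p_{t-s}(B'_{S'}-B_S)}{p_t(\y-\x)}.
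\end{equation}

First we estimate $Z$. Write $\bv=\y-\x$ and $B'_{S'}-B_S=\bv+\bw$. Then
$v\leq2y\leq2t/\ell$. Also $w\leq4R$, since each motion either does not move or
stays in $\overline{U(R)}$. Using $\ell^2\leq t$ once more, we have on the whole
probability space
\begin{equation}\label{Z}
\lg Z=\frac d2\lg\frac t{t-s}-\frac{sv^2}{2t(t-s)}-\frac{2\bv\cdot\bw+w^2}{2(t-s)}
=O\Big(\frac T{\ell^2}+\frac R\ell\Big)=O\Big(\frac1{\lg\ell}\Big).
\end{equation}

Next let $D$ be the event $\{\tau\vee\tau'\leq T\}$. The mean exit time from
$U(R)$ is at most $R^2/2$, so Markov's inequality gives
\begin{equation}\label{D}
P[D^c]\leq R^2/T=(\lg\ell)^{-3}.
\end{equation}
On $D$ we have $S=\tau$ and $S'=\tau'$, so that $B_S$ and $B'_{S'}$ have lengths
$x_*=x\vee R$ and $y_*=y\vee R$. Now $t/\ell=y\vee\sqrt t$ equals either $y$ or
$\ell$, and $R\leq\ell\leq t/\ell$. Hence $(R/\ell)(t/\ell)\leq y_*\leq t/\ell$,
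which gives
\[
\frac{x_*y_*}{t-s}\geq\Big(\frac R\ell\Big)^2=(\lg\ell)^{-4},\qquad
\frac{y_*}{t-s}\leq\frac2\ell .
\]
By Lemma~\ref{lem1}, therefore, on $D$
\begin{equation}\label{far}
0\leq1-Q_{t-s}(B_S,B'_{S'})\leq
2e^{8a/\ell}\,\frac{k\big((\lg\ell)^{-4}\big)}{k(4a/\ell)}=O(\de).
\end{equation}

Insert (\ref{Z}) and (\ref{far}) in (\ref{two}), using $Q_{t-s}\leq1$ off $D$.
The result is
\[
Q_t(\x,\y)=P[\tau<\sigma_A,\ \tau'<\sigma'_A]\,[1+O(\de)]+O(P[D^c]).
\]
Independence and (\ref{D}) finish the proof.
\end{proof}

\noindent
{\sc Proof of Theorem \ref{thm2}.} It suffices to show that
$h=\varphi\,[1+O(\de)]$ uniformly on $\Om_A$. Note that
$\lg R=[1+O(\de)]\lg\ell$. For $z<R$, Lemma~\ref{lem3} of Section 3 gives
$h(\z)=[1+O(\de)]\,e_A(\z)/\lg\ell$, and the claim follows because $h=1\wedge h$.
For $z\geq R$ we have $h(\z)=1$ and $e_A(\z)\geq\lg R-O(1)$, so that
$\varphi(\z)=1-O(\de)$. \qed

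\vskip2mm
\noindent
{\sc Proof of Theorem \ref{thm1}.} Only the first two cases remain, and in both
$\ell\to\infty$. By Lemma~\ref{lem3}, $\varphi(\x)\varphi(\y)\geq c(\lg\ell)^{-2}$
for a constant $c=c(A,\e)>0$. Theorem~\ref{thm2} thus reduces to
\[
Q_t(\x,\y)=\varphi(\x)\varphi(\y)\,[1+O(\de)].
\]
Since $e_A$ is bounded on bounded sets and equals $\lg z+O(1)$ at infinity,
\[
\varphi(\z)=\frac{e_A(\z)}{\lg\ell}\,[1+O(\de)]\quad(z\leq M^2\ell),\qquad
\varphi(\z)=1-O(\de)\quad(z\geq\ell).
\]
In the first case $\sqrt t/M\leq\ell\leq\sqrt t$, so that $x\leq y\leq M^2\ell$
and $\lg\ell=\frac12\lg t+O(1)$. In the second case $\ell=t/y$, $x\leq M\ell$
and $y\geq\ell$. Substitution yields the first two lines of (\ref{main}). \qed

\subsection{The higher dimensions}

For $d\geq3$ put $u_A(\z)=P_\z[\sigma_A=\infty]$. The two lemmas above also give
the following result.

\begin{thm}[{\cite[Theorem 4]{U}}]\label{thm3}
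Let $d\geq3$, $M\geq1$ and $\e>0$. Uniformly for $\x,\y\notin\nbd$ with $x\leq y$,
\[
Q_t(\x,\y)\sim u_A(\x)u_A(\y),
\]
both as $\ell\to\infty$, and as $x\to\infty$ with $t/M\leq y\leq Mt$.
\end{thm}

\begin{proof}
For $z>a$ we have $1-(a/z)^{d-2}\leq u_A(\z)\leq1$. So the second assertion
follows from Proposition~\ref{prop1}. By the strong Markov property,
$u_A(\z)=E_\z[u_A(B_\tau);\,\tau<\sigma_A]$, whence $h=u_A\,[1+O(1/R)]$
uniformly. Off the closure of $A^r$ the function $u_A$ is positive and harmonic,
and it tends to $1$ at infinity. It is therefore bounded away from zero outside
$\nbd$, and Lemma~\ref{lem2} gives the first assertion.
\end{proof}

\section{The probability of escape to a large circle}

Here $d=2$ and $\tau$ is the exit time from $U(R)$, where $R>a$ is arbitrary.
The following fact is known (see \cite{Uset} for a finer form), and we include
its proof.

\begin{lem}\label{lem3}
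As $R\to\infty$, uniformly for $\z\in\Om_A\cap U(R)$,
\[
P_\z[\tau<\sigma_A]=\frac{e_A(\z)}{\lg R+O(1)}.
\]
Moreover $e_A$ is bounded on bounded subsets of $\Om_A$, and bounded away from
zero outside $\nbd$ for each $\e>0$.
\end{lem}

\begin{proof}
Let $z<R<y$. Apply (\ref{markov}) with $S=\tau\wedge T$ and let $T\uparrow t$.
The event $\tau>T$ contributes at most $\sup_{|\xi|\leq R}p_{t-T}(\y-\xi)$, which
tends to zero. Hence
$p^A_t(\z,\y)=E_\z[p^A_{t-\tau}(B_\tau,\y);\,\tau<t\wedge\sigma_A]$.
Integration over $t$ gives
\[
g(\z,\y)=E_\z\big[g(B_\tau,\y);\,\tau<\sigma_A\big].
\]
The functions $g(\cdot,\y)$ are positive and harmonic on $\{a<|\xi|<y\}$. By
Harnack's inequality the convergence in (\ref{eA}) is therefore uniform on
$\partial U(R)$. Letting $y\to\infty$, we get
\[
e_A(\z)=E_\z\big[e_A(B_\tau);\,\tau<\sigma_A\big]=(\lg R+O(1))\,P_\z[\tau<\sigma_A].
\]
This is the first assertion. It also shows that $e_A$ is bounded on bounded sets
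and positive on $\Om_A$. On the closed set $\R^2\setminus\nbd$ the function $e_A$
is thus positive and continuous, and it tends to infinity at infinity. So it has
a positive minimum there.
\end{proof}

\end{document}
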